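\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{On the largest $k$-sum-free subsets of the lattice cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_k(n,d)$ be the largest size of a subset of $\{1,\ldots,n\}^d$ in which the equation $x_1+\ldots+x_k=y$ has no solution. For $k=2$, finding its asymptotics is a problem of Aydinian and Cameron. It was solved in the plane by Elsholtz and Rackham and, recently, in all dimensions by Keevash and Lim. In this paper, we solve the problem for all $k\ge3$ and $d\ge2$: a slab orthogonal to the main diagonal is optimal up to $O(n^{d-1})$ points, and every almost optimal set is close to this slab. We also determine the largest density of a $(k,\ell)$-sum-free subset for $k\ge(2d+1)\ell$.
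\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. The sum of the coordinates of a vector $x$ is denoted by $\|x\|$. For $0<t<m$, the {\it $t$-th layer} of the cube $[0,1]^m$ is $L_m(t)=\{x\in[0,1]^m:\|x\|=t\}$. A {\it slab} is the part of a cube between two layers.

A set $S\subset\Z^d$ is {\it $(k,\ell)$-sum-free} if the equation
\[
x_1+\ldots+x_k=y_1+\ldots+y_\ell
\]
has no solution in (not necessarily distinct) elements of $S$. For $\ell=1$ we call $S$ {\it $k$-sum-free}. We study the following two quantities:
\begin{align*}
f_{k,\ell}(n,d)&=\max\big\{|S|: S\subset[n]^d\text{ is $(k,\ell)$-sum-free}\big\},\\
f_k(n,d)&=f_{k,1}(n,d).
\end{align*}
Throughout, $k,\ell,d$ are fixed, $d\ge2$, and $n\to\infty$.

Let us first describe the natural example. Denote by $v_m$ and $V_m$ the density and the distribution function of a sum of $m$ independent random variables uniform on $[0,1]$. The function $v_m$ is log-concave and symmetric about $m/2$. For $m\ge2$ it is continuous and strictly increases on $[0,m/2]$. We abbreviate $v=v_d$ and $V=V_d$.

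\begin{definition}\label{def: slab}
For a real $\kappa\ge2$, let $a>b>0$ be defined by
\begin{equation}\label{eq: balance}
\kappa a+b=d,\qquad v(a)=\kappa v(b).
\end{equation}
Put $c(d,\kappa)=1-V(a)-V(b)$ and
\[
T(n,d,\kappa)=\big\{x\in[n]^d: an<\|x\|\le\kappa an\big\}.
\]
\end{definition}

The pair $(a,b)$ exists and is unique, because $v(a)-\kappa v(d-\kappa a)$ increases from a negative to a positive value on $[\frac d{\kappa+1},\frac d\kappa]$. Comparing sums of coordinates, we see that $T(n,d,k/\ell)$ is $(k,\ell)$-sum-free. Hence,
\begin{equation}\label{eq: lower}
f_{k,\ell}(n,d)\ge c(d,k/\ell)\,n^d-O(n^{d-1}).
\end{equation}

The problem of estimating $f_2(n,d)$ is due to Aydinian and Cameron \cite{C} and appears in Green's list \cite{G}. Elsholtz and Rackham \cite{ER} showed that the slab is asymptotically optimal for $d=2$, and Liu, Wang, Wilkes and Yang \cite{LWWY} described the almost optimal sets in that case. Lepsveridze and Sun \cite{LS} settled the dimensions $3$ and $4$. The general case was resolved in 2026.

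\begin{theorem}[Keevash and Lim~\cite{KL}]
For every $d\ge2$ we have $f_2(n,d)=c(d,2)\,n^d+O(n^{d-1})$.
\end{theorem}

One expects the slab to be optimal for longer sums as well. In the plane this predicts the density $\frac{k^2-1}{k^2+1}$. To the best of our knowledge, this question goes back to \cite{ER} (see also \cite{LWWY}) and has not been answered for any $k\ge3$ and $d\ge2$. Our main result answers it for all of them.

\begin{theorem}\label{t: main}
For all $k\ge3$ and $d\ge2$ we have
\[
f_k(n,d)=c(d,k)\,n^d+O(n^{d-1}).
\]
\end{theorem}

For $\kappa\ge d$ we have $a<1$, and \eqref{eq: balance} can be solved explicitly. This gives
\[
c(d,\kappa)=1-\frac{d^d}{d!\,\big(1+\kappa^{d/(d-1)}\big)^{d-1}}.
\]
We also show that the extremal example is asymptotically unique.

\begin{theorem}\label{t: stability}
Let $k\ge3$ and $d\ge2$. If $S_n\subset[n]^d$ is $k$-sum-free and $|S_n|\ge(c(d,k)-o(1))n^d$, then
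\[
|S_n\,\triangle\, T(n,d,k)|=o(n^d).
\]
\end{theorem}

With one more idea, the method applies to equations with several terms on the right.

\begin{theorem}\label{t: kl}
Let $d\ge2$ and $k\ge3\ell$. If $\ell$ divides $k$ or $k\ge(2d+1)\ell$, then
\[
f_{k,\ell}(n,d)=c(d,k/\ell)\,n^d+O(n^{d-1}).
\]
\end{theorem}

We leave the remaining pairs $(k,\ell)$ open. Slabs cannot be optimal for all of them. For $k=\ell+1$, the points with odd first coordinate form a $(k,\ell)$-sum-free set of density $1/2$, while the density of a $(k,\ell)$-sum-free slab tends to $0$ as $\ell$ grows.

We treat the problem as a matching problem. A solution of $x_1+\ldots+x_k=y$ is a partition of the multiset $n\one$ into $k+1$ parts $x_1,\ldots,x_k,n\one-y$. For ordinary sets, related questions are the Erd\H os--Kleitman problem \cite{Kl,KS,CKSW} and the problem of partition-free families \cite{FK}. One step of our argument resembles the trade-off that Kupavskii and Sokolov \cite{KS} used for the former, refining Kleitman's averaging: small members of a family force it to miss members on a higher layer, and that layer is so much larger that the loss exceeds the gain. The passage to one-dimensional fibres is due to Lepsveridze and Sun \cite{LS}, and couplings of layers were constructed and used for $k=2$ by Keevash and Lim \cite{KL}.

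\section{Overview of the proof}

We cut the cube into segments parallel to the last axis, called fibres, and record which fraction of each fibre is missing from $S$. This gives a function $\varphi$ on $[0,1]^{d-1}$ whose values sum to at least $1$ over each solution of our equation. We have to show that $\int\varphi\ge V(a)+V(b)$.

With respect to the slab, there are three kinds of fibres. The outer ones avoid it, the middle ones lie inside it, and the critical ones cross its boundary. Averaging over a random solution with all terms on the boundary of the slab shows that $S$ gains nothing on the critical fibres.

The set $S$ may still gain on the outer fibres, and this is where the trade-off is needed. We complete an outer fibre to a solution using $k$ middle fibres. A gain at distance $ku$ from the critical region then forces a loss at distance $u$ on its other side. Both the number of the terms and the change of scale cost a factor of $k$. Thus, we need the layers to grow by a factor of more than $k^2$ across the critical region. Lemma~\ref{l: growth} shows that they do, for all $k\ge3$ and in every dimension.

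Theorem~\ref{t: stability} follows from an analysis of the case of equality. In Theorem~\ref{t: kl} there is a new obstacle: a solution should force a total loss of $\ell$ fibres, but a single empty fibre is enough to block it. We overcome this by using only solutions in which each fibre is repeated at least $\ell$ times.

\section{Preliminaries and auxiliary calculations}

Put $g=v_{d-1}$ and $G=V_{d-1}$, so that $v(t)=\int_0^1g(t-u)\,du$. Let $x$ be uniform on $L_d(t)$, and let $x'$ be obtained from $x$ by deleting the last coordinate. Then $x'$ is uniform on the set $\{z\in[0,1]^{d-1}:t-1\le\|z\|\le t\}$, which has volume $v(t)$. The last coordinate of $x$ has density $g(t-u)/v(t)$ on $[0,1]$ and, by symmetry, mean $t/d$. That is,
\begin{equation}\label{eq: mean}
\int_0^1u\,g(t-u)\,du=\frac td\,v(t).
\end{equation}
Integrating $V(t)=\int_0^1G(t-u)\,du$ by parts, we get $V(t)=G(t-1)+\frac tdv(t)$. Together with \eqref{eq: balance}, this yields
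\begin{equation}\label{eq: volume}
V(a)+V(b)=v(b)+G(a-1)+G(b-1).
\end{equation}
For $\kappa\ge3$ we also have
\begin{equation}\label{eq: gap}
(\kappa-1)a>\frac{(\kappa-1)d}{\kappa+1}\ge1.
\end{equation}

The next lemma contains all the estimates needed for the trade-off.

\begin{lemma}\label{l: growth}
Let $\kappa=k\ge3$ be an integer, and assume that $a>1$. Then
\[
g(a)\le kg(b),\qquad kg(b-1)\le g(a-1),\qquad k^2g(a-1)<g(a).
\]
\end{lemma}

\begin{proof}
By log-concavity, for $u\in[0,1]$ we have
\[
g(b-u)g(a)\le g(b)g(a-u),\qquad g(b-1)g(a-u)\le g(b-u)g(a-1).
\]
Integrating over $u$ and using $v(a)=kv(b)$, we obtain the first two inequalities.

We turn to the third one. Since $d>ka>3$, we have $d\ge4$. Thus, $g$ is continuous and nondecreasing on $(-\infty,d/3]$, and $a<d/3$. Put
\[
h(u)=\frac{g(a-u)}{g(a)},\qquad \lambda=2\ln k,\qquad \mu=\frac ad.
\]
Suppose that $h(1)\ge k^{-2}=e^{-\lambda}$. Then $e^{-\lambda u}\le h(u)\le1$ on $[0,1]$, by log-concavity and monotonicity. Therefore, \eqref{eq: mean} gives
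\begin{align*}
0=\int_0^1(u-\mu)h(u)\,du&\ge-\frac{\mu^2}2+\int_\mu^1(u-\mu)e^{-\lambda u}\,du\\
&=-\frac{\mu^2}2+\frac{e^{-\lambda\mu}-e^{-\lambda}(1+\lambda-\lambda\mu)}{\lambda^2}.
\end{align*}
In terms of the decreasing function $F(x)=e^{-x}-x^2/2+x/k^2$, this reads
\begin{equation}\label{eq: F}
F(\lambda\mu)\le\frac{1+2\ln k}{k^2}.
\end{equation}
If $k\ge4$, then $\lambda\mu<\frac{2\ln k}k<0.7$. Hence, the left-hand side of \eqref{eq: F} exceeds $e^{-0.7}-0.245>0.25$, while the right-hand side is less than $0.24$.

For $k=3$ we need a better bound on $\mu$. For $0<t\le d/3$, by \eqref{eq: mean},
\begin{align*}
\frac{v(t)}6\le\int_0^1\Big(\frac12-u\Big)g(t-u)\,du
&=\int_0^{1/2}\Big(\frac12-u\Big)\big(g(t-u)-g(t-1+u)\big)\,du\\
&\le\frac{g(t)-g(t-1)}8=\frac{v'(t)}8.
\end{align*}
Thus, $\ln3=\ln\frac{v(a)}{v(b)}\ge\frac43(a-b)$. Since $4a=d+(a-b)$ and $d\ge4$, we get $\mu\le\frac14+\frac{3\ln3}{64}<0.302$ and $\lambda\mu<2/3$. But $F(2/3)>0.36>\frac{1+2\ln3}9$, which again contradicts \eqref{eq: F}.
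\end{proof}

Next, we need two facts about sums of integers.

\begin{lemma}\label{l: fibres}
Let $A_1,\ldots,A_s\subset\{0,\ldots,n\}$ be nonempty, $s\ge2$, and put $y_i=n+1-|A_i|$.
\begin{itemize}
\item[(i)] If $y_1+y_2+\sum_{i\ge3}\min A_i\le n$, then $n\in A_1+\ldots+A_s$.
\item[(ii)] If $s\ge4\ell$ and $\sum_iy_i\le\ell n$, then $\ell n\in A_1+\ldots+A_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=y_1+y_2$. Each integer in $[Y,2n-Y]$ has more than $Y$ representations as an ordered sum of two elements of $\{0,\ldots,n\}$, and so belongs to $A_1+A_2$. This implies (i).

In (ii), we may assume that $y_1,y_2$ are the two smallest of the $y_i$, so that $Y\le n/2$. It suffices to find an element of $A_3+\ldots+A_s$ in the interval $J=[(\ell-2)n+Y,\ \ell n-Y]$, whose length is at least $n$. Since $\min A_i\le y_i$ and $\max A_i\ge n-y_i$, we have
\[
\sum_{i\ge3}\min A_i\le\ell n-Y,\qquad \sum_{i\ge3}\max A_i\ge(s-2-\ell)n+Y\ge(\ell-2)n+Y.
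\]
Replace the minima by the maxima one at a time. Each step increases the sum by at most $n$, so one of the sums lies in $J$.
\end{proof}

To move between real and integer solutions, we use systematic rounding. For $x\in\R^m$, let $R(x)=\lfloor x+\theta\rfloor$, where $\theta$ is uniform on $[0,1)^m$ and the integer part is taken coordinatewise. For every $p\in\Z^m$,
\begin{equation}\label{eq: kernel}
\int_{\R^m}\Pr[R(x)=p]\,dx=1.
\end{equation}

\begin{lemma}\label{l: rounding}
If $x_1+\ldots+x_j=x_0$ in $\R^m$, then there are random vectors $R_0,\ldots,R_j$ such that $R_1+\ldots+R_j=R_0$ and each $R_i$ is distributed as $R(x_i)$.
\end{lemma}

\begin{proof}
Put $s_i=x_1+\ldots+x_i$ and $s_0=0$. Take $R_0=\lfloor x_0+\theta\rfloor$ and $R_i=\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor$ for $i\ge1$. Then $R_i=\lfloor x_i+\theta_i\rfloor$, where the fractional part $\theta_i$ of $s_{i-1}+\theta$ is uniform on $[0,1)^m$.
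\end{proof}

The following lemma plays the role that a random partition of the ground set plays for families of sets. Keevash and Lim \cite{KL} proved such a statement for three layers of the discrete cube. We include a proof of the version that we use.

\begin{lemma}\label{l: coupling}
Let $s\ge2$, and let $t_1,\ldots,t_s>0$ have an integer sum $m$. Then there are random vectors $x_1,\ldots,x_s$ with $x_1+\ldots+x_s=\one$ such that each $x_i$ is uniform on $L_m(t_i)$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. Let $K$ be the compact set of all tuples $(x_i)$ with $x_i\in L_m(t_i)$ and $\sum x_i=\one$. We define a random step on $K$.

Choose two coordinates $p<q$ uniformly at random and put $\sigma_i=x_{ip}+x_{iq}$. The segment of $L_m(t_i)$ through $x_i$ in the direction $e_p-e_q$ is obtained by giving these two coordinates the values $(\sigma_i\pm\delta_i)/2$, where $|\delta_i|\le\lambda_i:=\min\{\sigma_i,2-\sigma_i\}$. Recall that $\sum\sigma_i=2$. If all $\sigma_i\le1$, then each $\lambda_i$ is at most the sum of the others. If some $\sigma_i>1$, then this $\lambda_i$ equals the sum of the others. In both cases there are vectors $w_i\in\R^3$ of Euclidean lengths $\lambda_i$ with $\sum w_i=0$; take the lexicographically first such tuple. Let $U$ be uniform on the unit sphere in $\R^3$ and put $\delta_i=\langle U,w_i\rangle$. Then $\sum\delta_i=0$, so the new tuple lies in $K$. By Archimedes' theorem, $\delta_i$ is uniform on $[-\lambda_i,\lambda_i]$.

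Start from $x_i=\frac{t_i}m\one+\xi$ for $i<s$ and $x_s=\frac{t_s}m\one-(s-1)\xi$, where $\xi$ is uniform on a small ball around $0$ in the hyperplane $\one^\perp$. Each $x_i$ has a bounded density on its layer. One step applies to this density the operator $\Pi=\binom m2^{-1}\sum_{p<q}\Pi_{pq}$, where $\Pi_{pq}$ averages over the segments in the direction $e_p-e_q$. The $\Pi_{pq}$ are orthogonal projections in $L^2(L_m(t_i))$. By the spectral theorem, the powers of $\Pi$ converge strongly to the projection onto the functions fixed by all $\Pi_{pq}$. These functions have zero distributional derivative in all directions $e_p-e_q$. The directions span $\one^\perp$ and the layer is convex, so the functions are constant. Therefore, as the step is repeated, the law of each $x_i$ tends to the uniform one. Any weak limit point of the joint laws on $K$ is as required.
\end{proof}

Finally, in the proof of Theorem~\ref{t: stability} we use the following special case of the criterion for joint mixability of monotone densities.

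\begin{theorem}[Wang and Wang~\cite{WW}]\label{t: WW}
Suppose that $s\ge2$ nonincreasing probability densities on $[0,1]$ have means summing to $1$. Then there are random variables with these densities whose sum equals $1$ almost surely.
\end{theorem}

\section{The trade-off between the layers}\label{s: tradeoff}

We regard a set $S\subset[n]^d$ as a subset of $\{0,\ldots,n\}^d$. For $p\in\Z^{d-1}$, put
\[
S(p)=\{t:(p,t)\in S\},\qquad y(p)=n+1-|S(p)|,\qquad y^-(p)=\min S(p),
\]
where $\min\emptyset=n+1$. Note that $y^-(p)\le y(p)$.

In this section, $\kappa=k\ge3$ and $S$ is $k$-sum-free. If $p_1+\ldots+p_k=p_0$, then
\[
y^-(p_1)+y(p_2)+\ldots+y(p_k)+y(p_0)\ge n+1.
\]
This is clear if one of the fibres is empty. Otherwise, it follows from Lemma~\ref{l: fibres}(i), applied to $A_1=n-S(p_0)$, $A_2=S(p_2)$ and the remaining sets $S(p_i)$. Define two continuous functions from $[0,1]^{d-1}$ to $[0,1]$ by
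\[
\varphi(z)=\frac{\E\,y(R(nz))}{n+1},\qquad \varphi^-(z)=\frac{\E\,y^-(R(nz))}{n+1}.
\]
We have $\varphi^-\le\varphi$. By Lemma~\ref{l: rounding},
\begin{equation}\label{eq: cover}
\varphi^-(z_1)+\varphi(z_2)+\ldots+\varphi(z_k)+\varphi(z_0)\ge1\qquad\text{if }z_1+\ldots+z_k=z_0.
\end{equation}
Since $R(nz)\in\{0,\ldots,n\}^{d-1}$, equality \eqref{eq: kernel} implies
\begin{equation}\label{eq: count}
(n+1)^d-|S|\ge(n+1)n^{d-1}\int\varphi.
\end{equation}

By \eqref{eq: gap} we have $a<ka-1$. Thus, $[0,1]^{d-1}$ is partitioned into the critical regions $P,Q$, the middle region $C$ and the outer region $W$:
\begin{align*}
P&=\{z:a-1\le\|z\|\le a\},& C&=\{z:a<\|z\|<ka-1\},\\
Q&=\{z:ka-1\le\|z\|\le ka\},& W&=\{z:\|z\|<a-1\text{ or }\|z\|>ka\}.
\end{align*}
The volumes of $P$, $Q$ and $W$ are $v(a)$, $v(b)$ and $G(a-1)+G(b-1)$, respectively. Put $\rho=k^2g(a-1)/g(a)$ if $a>1$, and $\rho=0$ otherwise. By Lemma~\ref{l: growth}, $\rho<1$. The goal of this section is the following bound.

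\begin{lemma}\label{l: total}
We have
\[
\int\varphi\ge V(a)+V(b)+\frac1k\int_P(\varphi-\varphi^-)+(1-\rho)\int_C\varphi.
\]
\end{lemma}

It rests on the next lemma, which compares the gain of $S$ on the outer fibres with its loss on the middle ones.

\begin{lemma}\label{l: tradeoff}
We have $\int_W(1-\varphi)\le\rho\int_C\varphi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l: total} using Lemma~\ref{l: tradeoff}]
By Lemma~\ref{l: coupling}, there are vectors $x_1,\ldots,x_k$ uniform on $L_d(a)$ and $x_0$ uniform on $L_d(b)$ with sum $\one$. Put $z_i=x_i'$ for $i\ge1$ and $z_0=\one-x_0'$. Then $z_1,\ldots,z_k$ are uniform on $P$, and their sum $z_0$ is uniform on $Q$. Take the expectation in \eqref{eq: cover} and multiply it by $v(b)=v(a)/k$. We get
\[
\int_{P\cup Q}\varphi\ge v(b)+\frac1k\int_P(\varphi-\varphi^-).
\]
By Lemma~\ref{l: tradeoff},
\[
\int_{W\cup C}\varphi\ge G(a-1)+G(b-1)+(1-\rho)\int_C\varphi.
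\]
It remains to add the two inequalities and use \eqref{eq: volume}.
\end{proof}

For $0<t<d-1$, let $\bar\varphi(t)$ be the average of $\varphi$ over $L_{d-1}(t)$. Then the integral of $\varphi$ over $\{z:\|z\|\in I\}$ equals $\int_Ig\bar\varphi$. Lemma~\ref{l: coupling} for the layers $t_1,\ldots,t_k,d-1-t_0$ of $[0,1]^{d-1}$, combined with \eqref{eq: cover}, gives
\begin{equation}\label{eq: layers}
\bar\varphi(t_0)+\bar\varphi(t_1)+\ldots+\bar\varphi(t_k)\ge1\qquad\text{if }t_1+\ldots+t_k=t_0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l: tradeoff}]
If $a\le1$, then $W$ is empty. Assume that $a>1$ and put $w=(a-1)/k$. We use two instances of \eqref{eq: layers}:
\begin{align*}
1-\bar\varphi(a-1-ku)&\le(k-1)\bar\varphi(a+u)+\bar\varphi(ka-1-u)&&\text{for }0<u<w,\\
1-\bar\varphi(ka+ku)&\le k\bar\varphi(a+u)&&\text{for }0<u<\tfrac{b-1}k.
\end{align*}
The second range, which may be empty, is contained in the first. Multiply the first inequality by $kg(a-1-ku)$, which is at most $kg(a-1)$. Multiply the second by $kg(ka+ku)=kg(b-1-ku)$, which is at most $kg(b-1)$. Integrating and adding, we obtain
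\begin{align*}
\int_W(1-\varphi)\le{}&\big(k(k-1)g(a-1)+k^2g(b-1)\big)\int_0^w\bar\varphi(a+u)\,du\\
&+kg(a-1)\int_0^w\bar\varphi(ka-1-u)\,du.
\end{align*}
By Lemma~\ref{l: growth}, the first coefficient is at most $k^2g(a-1)=\rho g(a)$, and the second is $\rho g(a)/k\le\rho g(b)$.

For $0<u<w$ we have $a+u\le2a-1\le d-1-a$, and hence also $b+u\le d-1-b$. Since $g$ is symmetric and unimodal, it follows that $g(a)\le g(a+u)$ and $g(b)\le g(b+u)=g(ka-1-u)$. Therefore,
\[
\int_W(1-\varphi)\le\rho\int_a^{a+w}g\bar\varphi+\rho\int_{ka-1-w}^{ka-1}g\bar\varphi.
\]
We have $2w\le a-1<(k-1)a-1$, so the two intervals are disjoint and lie in $[a,ka-1]$. The lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{t: main} and~\ref{t: stability}}

By \eqref{eq: count} and Lemma~\ref{l: total}, every $k$-sum-free set $S\subset[n]^d$ satisfies
\[
|S|\le(n+1)^d-\big(1-c(d,k)\big)n^d=c(d,k)\,n^d+O(n^{d-1}).
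\]
In view of \eqref{eq: lower}, this proves Theorem~\ref{t: main}.

Now let $S_n$ be as in Theorem~\ref{t: stability}, and let $\varphi_n,\varphi_n^-$ be the corresponding functions. Let $M_n$ be the indicator function of the union of the cells $\frac1{n+1}(x+[0,1)^d)$ over $x\in\{0,\ldots,n\}^d\setminus S_n$. Consider any subsequence along which $M_n$ converges in the weak$^*$ topology of $L^\infty$ to a function $M:[0,1]^d\to[0,1]$. It is enough to prove that $M=0$ on the slab $a<\|x\|<ka$ and $M=1$ outside it. Indeed, integrating $M_n$ over these two sets then gives the theorem. All statements about limit functions are meant almost everywhere.

In the rest of this section, $\varphi(z)$ denotes $\int_0^1M(z,u)\,du$. Then $\varphi_n\to\varphi$ and $\bar\varphi_n\to\bar\varphi$ in the weak$^*$ sense. By \eqref{eq: count} we have $\int\varphi_n\le V(a)+V(b)+o(1)$. Thus, Lemmas~\ref{l: total} and~\ref{l: tradeoff}, together with \eqref{eq: volume}, imply
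\begin{equation}\label{eq: tight}
\varphi=0\text{ on }C,\qquad\varphi=1\text{ on }W,\qquad\int_{P\cup Q}\varphi=v(b),\qquad\int_P(\varphi_n-\varphi_n^-)\to0.
\end{equation}
We first determine the averages of $\varphi$ on the critical layers. Put
\[
\psi(u)=\bar\varphi(a-u),\qquad\psi_0(u)=\bar\varphi(ka-1+u),
\]
and let $a^*=\min\{a,1\}$, $b^*=\min\{b,1\}$.

\begin{lemma}\label{l: profile}
We have $\psi(u)=u$ on $(0,a^*)$ and $\psi_0(u)=u$ on $(0,b^*)$.
\end{lemma}

\begin{proof}
Let $u_0,\ldots,u_k$ be random variables with sum $1$. Assume that each of them has a density and takes values in the domain of the corresponding function. Then, almost surely,
\begin{equation}\label{eq: limit}
\psi_0(u_0)+\psi(u_1)+\ldots+\psi(u_k)\ge1.
\end{equation}
Indeed, conditioned on any event of positive probability, the $u_i$ still have densities. Hence, the conditional expectation of inequality \eqref{eq: layers} for $\bar\varphi_n$ passes to the limit.

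The densities $h(u)=g(a-u)/v(a)$ and $h_0(u)=g(b-u)/v(b)$ on $[0,1]$ are nonincreasing, with supports $[0,a^*]$, $[0,b^*]$ and means $a/d$, $b/d$. By \eqref{eq: tight},
\begin{equation}\label{eq: equality}
\int\psi_0h_0+k\int\psi h=1.
\end{equation}

We claim that $\psi$ is affine on $(0,a^*)$. Suppose first that $d\ge3$. Then $g$ is log-concave and strictly increasing on $[0,a]$, so its derivative is bounded away from zero on compact subsets of $(0,a)$. Take a smooth function $\eta$ with compact support in $(0,a^*)$ and $\int\eta=\int u\eta(u)\,du=0$. For small $\varepsilon>0$, the functions $h\pm\varepsilon\eta$ are nonincreasing densities with mean $a/d$. Apply Theorem~\ref{t: WW} to $h_0$, $h\pm\varepsilon\eta$ and $k-1$ copies of $h$. By \eqref{eq: limit} and \eqref{eq: equality}, we get $\pm\int\psi\eta\ge0$. Since this holds for all such $\eta$, the function $\psi$ is affine.

Suppose now that $d=2$, so that $h,h_0$ are uniform on $[0,a]$, $[0,b]$. Choose vectors $w_3,\ldots,w_k\in\R^3$ of length $a$ and $w_0$ of length $b$, all parallel to one line, whose sum has length $b$ or $a-b$. There are non-parallel $w_1,w_2$ of length $a$ such that $w_0+\ldots+w_k=0$. For $U$ uniform on the unit sphere, put $u_0=(b+\langle U,w_0\rangle)/2$ and $u_i=(a+\langle U,w_i\rangle)/2$ for $i\ge1$. These variables have densities $h_0,h,\ldots,h$ and sum $1$. By \eqref{eq: equality}, equality holds in \eqref{eq: limit}. The variables $u_0,u_3,\ldots,u_k$ are functions of $u_1+u_2$, and $(u_1,u_2)$ has positive density inside an ellipse whose projection on each axis is $(0,a)$. Thus, in this ellipse $\psi(u_1)+\psi(u_2)$ is a function of $u_1+u_2$. Applying $\partial_1(\partial_1-\partial_2)$ in the sense of distributions, we get $\psi''=0$ on $(0,a)$. The claim is proved.

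Write $\psi(u)=\beta u+\gamma$ and put $\gamma_0=1-\beta-k\gamma$. Take $u_0$ with density $h_0$ and $u_i=(1-u_0)/k$ for $i\ge1$. Then \eqref{eq: limit} gives $\psi_0(u)\ge\beta u+\gamma_0$ on $(0,b^*)$, and \eqref{eq: equality} forces equality. Since $\psi,\psi_0\ge0$, we have $\gamma,\gamma_0\ge0$.

By \eqref{eq: tight}, both $\psi$ and $\psi_0$ vanish immediately to the left of $0$. Let $\xi$ be uniform on $(0,\varepsilon)$. We apply \eqref{eq: limit} to each of the two choices
\begin{align*}
&u_0=\xi,\quad u_1=-2\xi,\quad u_2=\ldots=u_k=\tfrac{1+\xi}{k-1};\\
&u_0=-\xi,\quad u_1=\ldots=u_k=\tfrac{1+\xi}k.
\end{align*}
Note that $\frac1{k-1}<a^*$ by \eqref{eq: gap}. As $\varepsilon\to0$, we obtain $1-\gamma\ge1$ and $1-\gamma_0\ge1$. Hence, $\gamma=\gamma_0=0$ and $\beta=1$.
\end{proof}

The last relation in \eqref{eq: tight} means that, up to $o(n^d)$ points, the missing parts of the fibres over $P$ are initial segments. Together with $\varphi=1$ on $W$, this shows that $M(z,u)$ is nonincreasing in $u$ whenever $\|z\|<a$.

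Everything we proved holds with any coordinate $i$ in the role of the last one. Put $\pi_i(x)=\|x\|-x_i$. By \eqref{eq: tight}, $M(x)=0$ if $\pi_i(x)\in(a,ka-1)$ for some $i$. Suppose that $\pi_i(x)<a<\pi_j(x)$. When $x_i$ decreases to $0$, the value of $\pi_j$ drops below $a$. On the way it passes through $(a,ka-1)$, where $M$ vanishes. By monotonicity in $x_i$, we get $M(x)=0$. Therefore, $M$ is supported on the union of the disjoint sets
\[
X=\{x:\pi_i(x)\le a\text{ for all }i\},\qquad Y=\{x:\pi_i(x)\ge ka-1\text{ for all }i\}.
\]
By Lemma~\ref{l: profile} and \eqref{eq: tight}, the image under $\pi_i$ of the measure $M\,dx$ on $X$ has density $g(t)\min\{1,a-t\}$ on $(0,a)$. The same is true for the Lebesgue measure on $\{x\in[0,1]^d:\|x\|\le a\}\subset X$. Since $\sum_i\pi_i(x)=(d-1)\|x\|$, we conclude that
\[
\int_X(a-\|x\|)M(x)\,dx=\int_{\|x\|\le a}(a-\|x\|)\,dx.
\]
As $0\le M\le1$, this is possible only if $M=1$ for $\|x\|<a$ and $M=0$ on the rest of $X$. The same calculation for $\one-Y$, with $b$ in place of $a$, shows that $M=1$ for $\|x\|>ka$ and $M=0$ on the rest of $Y$. Theorem~\ref{t: stability} is proved.

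\section{Proof of Theorem~\ref{t: kl}}

Put $\kappa=k/\ell$, and let $S\subset[n]^d$ be $(k,\ell)$-sum-free. By \eqref{eq: lower}, only the upper bound needs a proof. If $\ell$ divides $k$, then $S$ is $\kappa$-sum-free, and Theorem~\ref{t: main} applies. Thus, we assume that $\ell\ge2$ and $\kappa\ge2d+1$. Then $b<a<1/2$, and \eqref{eq: volume} gives $1-c(d,\kappa)=v(b)$.

Since $k-3\ell-2\ge\ell$, we can write $k=c_1+\ldots+c_j$ with integers $c_i\in[\ell,2\ell)$ such that $c_1=c_2=\ell+1$ and $c_3=\ell$. Put $c_0=\ell$. We keep the notation $S(p)$ and $y(p)$ from Section~\ref{s: tradeoff}.

\begin{lemma}\label{l: repeated}
If $p_0,\ldots,p_j\in\Z^{d-1}$ satisfy $\sum_{i\ge1}c_ip_i=c_0p_0$, then $\sum_{i\ge0}c_iy(p_i)>\ell n$.
\end{lemma}

\begin{proof}
An empty fibre contributes $c_i(n+1)>\ell n$. If no fibre is empty, take $c_i$ copies of $S(p_i)$ for each $i\ge1$ and $\ell$ copies of $n-S(p_0)$. The sum of these $k+\ell\ge4\ell$ sets does not contain $\ell n$, since $S$ is $(k,\ell)$-sum-free. Now apply Lemma~\ref{l: fibres}(ii).
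\end{proof}

We construct a random tuple to which Lemma~\ref{l: repeated} applies. By Lemma~\ref{l: coupling}, there are vectors $x_i$ uniform on $L_d(c_ia/\ell)$, $i\in[j]$, and $x_0$ uniform on $L_d(b)$ with sum $\one$. Put $z_i=\frac\ell{c_i}x_i'$ for $i\ge1$ and $z_0=\one-x_0'$. Then $\sum_{i\ge1}c_iz_i=c_0z_0$. Since $c_ia/\ell<1$, all these layers are simplices. Hence, each $z_i$ with $i\ge1$ is uniform on the simplex $P=\{z\ge0:\|z\|\le a\}$ of volume $v(a)$, and $z_0$ is uniform on the simplex $Q=\{\one-z:z\ge0,\ \|z\|\le b\}$ of volume $v(b)$. These two simplices are at positive distance.

When rounding, we must avoid favouring any residue class. Put $N=c_0c_1\cdots c_j$. Choose $r_1,\ldots,r_j\in\{0,\ldots,N-1\}^{d-1}$ uniformly at random, subject to the condition that $r_0:=\frac1\ell\sum_{i\ge1}c_ir_i$ is an integer vector. Because $c_1\equiv c_2\equiv1\pmod\ell$, this condition is independent of any single $r_i$. Thus, each $r_i$ with $i\ge1$ remains uniform. Because $\gcd(c_1,c_3)=1$, the unconditioned sum $\sum_{i\ge1}c_ir_i$ is uniform modulo $N$. Thus, $r_0$ is uniform modulo $N/\ell$. In all cases, $r_i$ is uniform modulo $N/c_i$.

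Independently of the $r_i$, apply Lemma~\ref{l: rounding} to the vectors $c_inz_i/N$, and put
\[
p_i=r_i+\frac N{c_i}R_i,\qquad 0\le i\le j.
\]
Then $\sum_{i\ge1}c_ip_i=c_0p_0$ and $p_i=nz_i+O(1)$. Fix $p\in\Z^{d-1}$ and $i\ge1$. The event $p_i=p$ requires $r_i\equiv p\pmod{N/c_i}$, which has probability $(c_i/N)^{d-1}$. Given such an $r_i$, it prescribes the value of $R_i$. By \eqref{eq: kernel}, this value has probability at most $(N/(c_in))^{d-1}/v(a)$. The same argument works for $i=0$, and we obtain
\[
\Pr[p_i=p]\le\frac1{v(a)n^{d-1}}\quad(i\ge1),\qquad\Pr[p_0=p]\le\frac1{v(b)n^{d-1}}.
\]
For large $n$, no point is a possible value of both $p_0$ and some $p_i$ with $i\ge1$. Since $k/v(a)=\ell/v(b)$, it follows that
\[
\sum_{i\ge0}c_i\Pr[p_i=p]\le\frac\ell{v(b)n^{d-1}}\qquad\text{for all }p.
\]
Only $O(n^{d-2})$ of the possible values lie outside $\{0,\ldots,n\}^{d-1}$, and each of them has $y(p)=n+1$. Taking the expectation in Lemma~\ref{l: repeated}, we get
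\[
\ell n\le\frac\ell{v(b)n^{d-1}}\Big((n+1)^d-|S|+O(n^{d-1})\Big).
\]
Therefore, $|S|\le(1-v(b))n^d+O(n^{d-1})=c(d,\kappa)n^d+O(n^{d-1})$, as required.

\end{document}
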